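\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\G{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Partial geometries with an abelian Singer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a proper partial geometry with an abelian Singer group
of prime power order is the geometry of van Lint and Schrijver or has
generalized Denniston parameters. The former is the only partial
geometry of rigid type for which the number of points is odd or a
prime power, or $\alpha$ is even.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{partial geometry} $pg(s,t,\alpha)$ has $s+1$ points on each
line, $t+1$ lines through each point and at most one line through two
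points, and a point off a line is always collinear with exactly
$\alpha$ points of that line. It is \emph{proper} if
$1<\alpha<\min(s,t)$. There are $v=(s+1)(st+\alpha)/\alpha$ points.
The point graph is strongly regular of degree $s(t+1)$, with further
eigenvalues $s-\alpha$ and $-t-1$. A \emph{Singer group} is a group of
automorphisms acting regularly on the points. A proper partial
geometry with an abelian Singer group is of \emph{rigid type} if all
lines have trivial stabilizers in this group.

The known proper partial geometries with an abelian Singer group are
those arising from maximal arcs~\cite{JT74}, Mathon's
$pg(8,20,2)$~\cite{DDHM02}, and the $pg(5,5,2)$ of van Lint and
Schrijver~\cite{vLS81}. Only the last one is of rigid type.
Kr\v{c}adinac~\cite{VK21} and Crnkovi\'{c}, \v{S}vob and
Tonchev~\cite{CST21} found a second $pg(5,5,2)$, but it has no Singer
group. It is natural to ask whether the construction of van Lint and
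Schrijver, by translates of a $6$-subset of $\F_3^4$, has analogues
with other parameters. De Winter~\cite{DW06} proved that their
geometry is the only one of rigid type with $\alpha=2$. Leung, Ma and
Schmidt~\cite{LMS08} showed that any other proper $pg(s,t,2)$ with an
abelian Singer group has $t=2(s+2)$, the group being an elementary
abelian $3$-group. For $\alpha\le 1000$, De Winter, Kamischke, Neubert
and Wang~\cite{DKNW21} used a computer search to reduce the existence
of further geometries of rigid type to the four cases
\begin{equation}\label{four}
\begin{gathered}
pg(11,23,3),\qquad pg(39,39,15),\\
pg(272,272,104),\qquad pg(2295,4591,615).
\end{gathered}
\end{equation}
They conjectured that the number of points of a geometry of rigid type
is a power of $2$ or $3$, and left open whether the known example is
the only one.

In this paper we settle the question for all groups of prime power
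order, with no restriction on~$\alpha$.

\begin{theorem}\label{thm1}
Let $\G$ be a proper $pg(s,t,\alpha)$ with an abelian Singer group of
prime power order. If $\G$ is of rigid type, then it is the geometry
of van Lint and Schrijver. Otherwise
\[
s=q^m-1,\qquad t=(d-1)\frac{q^{m+1}-1}{q-1},\qquad
\alpha=(d-1)\frac{q^m-1}{q-1}
\]
for a prime power $q$, a divisor $d$ of $q$ with $1<d<q$, and some
$m\ge 1$.
\end{theorem}

The first assertion is the main one. The parameters in the second are,
for $m=1$, those of the geometries from maximal arcs and of Mathon's
geometry. In general the point graph has the generalized Denniston
parameters of~\cite{LDHJP25}. Our second result concerns arbitrary
abelian groups.

\begin{theorem}\label{thm2}
Suppose that a $pg(s,t,\alpha)$ of rigid type is not the geometry of
van Lint and Schrijver. Then $v=2^\kappa p^\nu$ for an odd prime $p$
and positive integers $\kappa,\nu$ with $2^\kappa\le s+1$. Moreover,
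$\alpha$ is odd and the Singer group has an element of order~$4$.
\end{theorem}

We have not been able to exclude the case described in
Theorem~\ref{thm2}, and the conjecture of~\cite{DKNW21} remains open
in this case only. The four geometries in~\eqref{four} would have
$2^{10}$, $2^{12}$, $3^4\cdot 7^4$ and $2^{14}\cdot 7^4$ points, so
Theorem~\ref{thm2} rules out all of them.

\begin{corollary}
A partial geometry of rigid type is the geometry of van Lint and
Schrijver if any one of the following holds: $v$ is odd, $v$ is a
prime power, the Singer group has no element of order~$4$, $\alpha$ is
even, or $\alpha\le 1000$.
\end{corollary}

In Section~\ref{sec2} we derive a Diophantine system for the
parameters, and in Section~\ref{sec3} we solve it in prime powers.
There are three solutions. Two of them are excluded in
Section~\ref{sec4}, which proves Theorem~\ref{thm1}.
Theorem~\ref{thm2} is proved in Section~\ref{sec3b}. The proofs of
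both theorems are computer-free.

\section{Character sums and parameters}\label{sec2}

The facts preceding Lemma~\ref{system} are standard;
see~\cite{DW06,LMS08,SM94}. Let $\G$ be a proper $pg(s,t,\alpha)$ with
an abelian Singer group $G$, written multiplicatively and identified
with the set of points. Put
\[
k=s+1,\qquad n=t+1,\qquad r=s-\alpha,\qquad \Delta=n+r,
\]
so that $\alpha v=k(nk-\Delta)$. We identify a subset $X\subseteq G$
with its sum in $\Z[G]$ and write $X^{(j)}=\sum_{g\in X}g^j$. Let $D$
be the set of neighbours of $1$ in the point graph. For every line $L$
we have
\begin{equation}\label{LD}
LD=\alpha G+rL.
\end{equation}
A nonprincipal character $\chi$ of $G$ satisfies
$\chi(D)\in\{r,-n\}$. Let $Z$ be the set of characters with
$\chi(D)=-n$. By~\eqref{LD},
\begin{equation}\label{vanish}
\chi(L)=0\quad\mbox{for all $\chi\in Z$ and all lines $L$.}
\end{equation}
The character values of $D$ are rational, so $D$ and $Z$ are invariant
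under taking $j$-th powers whenever $\gcd(j,v)=1$. We call these power
maps \emph{multipliers}.

Define $\Delta^*=v/\Delta$, $r^*=nk/\Delta-1$ and $\alpha^*=k-1-r^*$.
Then $|D|=r+\Delta r^*$. By Fourier inversion,
$\sum_{\chi\in Z}\chi(g)$ equals $r^*-\Delta^*$ for $g\in D$ and $r^*$
for $g\notin D\cup\{1\}$. Both cases occur, so $r^*$, $\Delta^*$ and
$\alpha^*$ are integers. The definitions give
\begin{equation}\label{dual}
kr=\alpha^*\Delta,\qquad kr^*=\alpha\Delta^*,\qquad
r+\alpha=r^*+\alpha^*=k-1,
\end{equation}
and all these numbers are positive. Since $\Delta=k+t-\alpha>k$, we
have $\alpha^*<r$, hence $r^*>\alpha$. Thus
\begin{equation}\label{big}
\Delta>k,\qquad \Delta^*>k.
\end{equation}

Suppose that a line $L$ through $1$ is fixed by some $g\ne1$. For
$h\in L$, the line $Lh^{-1}$ contains $1$ and $g$, so it equals $L$.
Hence $L$ is a subgroup, and $k$ divides $v$ if $\G$ is not of rigid
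type. If $\G$ is of rigid type and $L_1,\ldots,L_x$ represent the line
orbits, then
\begin{equation}\label{rigid}
n=xk,\qquad \sum_{j=1}^x L_jL_j^{(-1)}=n+D.
\end{equation}
In this case $D$ contains no involution, because an involution
$g\in D$ would fix the line through $1$ and~$g$.

\begin{lemma}\label{system}
Let $\G$ be of rigid type, $p$ a prime, and $P$ the largest power of
$p$ dividing $k$. Assume that $u=k/P$ is coprime to $v$, that
$P\mid\Delta$ and that $pP\mid\Delta^*$. Put $d=\Delta/P$ and
$e=\Delta^*/P$. Then there are positive integers $\rho,a,w,y$ such
that $r=d\rho$, $\alpha=ua$, $x=wy$ and
\begin{equation}\label{sys}
\begin{gathered}
d\rho+ua=ea+u\rho=uP-1,\\
P=\rho+uy,\qquad d=Pw,\qquad u<e.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{dual}, $ur=\alpha^*d$ and $ur^*=\alpha e$. As $u$ is coprime
to $de$, we can write $r=d\rho$, $\alpha^*=u\rho$, $r^*=ea$ and
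$\alpha=ua$. This gives the first line of~\eqref{sys}. Next,
$ea+1=nk/\Delta=xPu^2/d$. So $y=xP/d$ is an integer, and $p\nmid y$
because $p\mid e$. Hence $d=Pw$ and $x=wy$ for an integer $w$.
Finally, $u\rho=uP-(ea+1)=uP-u^2y$, and $u<e$ by~\eqref{big}.
\end{proof}

We shall repeatedly use two consequences of~\eqref{sys}:
\begin{equation}\label{cons}
w\rho<u,\qquad ea=u^2y-1.
\end{equation}

\section{Solution of the parameter equations}\label{sec3}

\begin{lemma}\label{dioph}
Consider a solution of~\eqref{sys} in positive integers, in which $P$,
$w$ and $e$ are powers of a prime $p$ not dividing $u$. Then $d=e$,
$a=\rho$, $y=1$, and $(P,w,u)$ is $(3,1,2)$, $(4,2,3)$ or $(8,1,5)$.
\end{lemma}

\begin{proof}
\emph{The case $e\ge P$.} Here $ua\equiv u\rho\equiv-1\pmod P$ and
$0<a,\rho<P$. Hence $a=\rho$ and $d=e$. By~\eqref{cons},
\begin{equation}\label{pell}
yu^2+ywuP-wP^2=1.
\end{equation}
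We show by descent that $y=1$. For fixed $y$ and $w$, let $(u,P)$ be
any solution of~\eqref{pell} in positive integers. Put $P'=P-yu$ and
$u'=u-wP'$. Then $wPP'=yu^2-1$ and $Pu'=uP'+1$, so $0\le P'<P$ and
$u'>0$. Moreover,
\[
yu'^2+ywu'P'-wP'^2=yu'u-wP'^2=yu^2-wPP'=1.
\]
Repeating this step, we reach a solution with second coordinate $0$,
which forces $y=1$.

Returning to the given solution, we now have $e\rho=u^2-1$ and
$P=\rho+u$ with $\rho<u$. So $u>1$ and $P/2<u<P\le e$. If $p$ is odd,
then $e$ divides $u-1$ or $u+1$. Thus $e=P=u+1$ and $1=\rho=u-1$,
which gives $(3,1,2)$. If $p=2$, then $u$ is $e-1$, $e/2-1$ or
$e/2+1$. The first value again gives $u=2$, which is impossible. The
second gives $P=e/2$ and $1=\rho=e/4-1$, hence $(4,2,3)$. The third
gives $P=e$ and $e/2-1=\rho=e/4+1$, hence $(8,1,5)$.

\emph{The case $e<P$.} We show that this case does not occur. Put
$F=P/e$ and $T=d/e=Fw$. These are powers of $p$ greater than~$1$.
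Since $ua\equiv u\rho\pmod e$, we can write $a=\rho+ei$ with $i\in\Z$.
Put $l=uF-ei$. The equations $\rho(d-u)=a(e-u)$ and $ea+u\rho=uP-1$
become
\begin{equation}\label{il}
\rho(T-1)=i(e-u),\qquad el=\rho(e+u)+1.
\end{equation}
So $i$ and $l$ are positive.

We first obtain two further divisibility relations. We have
$a/\rho=(d-u)/(e-u)>T$, and therefore
\[
T\rho(e+u)<d\rho+ua<ueF.
\]
Thus $\rho(e+u)<ue/w$. The right side is an integer, because $w<u<e$.
By~\eqref{il}, $wl\le u<e$. But $l$ is a positive multiple of
$\min(e,F)$, so $F\le l$ and
\begin{equation}\label{Tu}
T\le u<e.
\end{equation}
In particular $T\mid e$. By~\eqref{il}, $u(y+i)=P+ei-\rho T$. Hence
$T\mid y+i$, and
\begin{equation}\label{b}
y+i=bF\quad\mbox{for a positive multiple $b$ of $w$.}
\end{equation}

Put $\xi=u/e$ and $\lambda=i/(T-1)$, so that $\rho=\lambda(e-u)$. From
$l>0$ and $uy<P$ we get $i<\xi F$ and $y<F/\xi$. In particular
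$\lambda\le1$, and
\begin{equation}\label{yF}
u(y-F)=F(e-u)-\rho=(e-u)(F-\lambda)>0.
\end{equation}
It follows that $2\le b<\xi+1/\xi$.

Suppose that $b=2$, and put $j=y-F=F-i>0$. Subtracting~\eqref{yF} from
$ej=F(e-u)+l$ gives $j(e-u)=\rho+l$. By~\eqref{il}, $\rho<l\le2\rho$,
so
\[
2\lambda<j\le3\lambda,\qquad\mbox{where }\lambda=\frac{F-j}{Fw-1}.
\]
If $w=2$, then $\lambda<1/2$ and $j=1$. If $w=1$, then $j=1$ would
give $\lambda=1$, contrary to $2\lambda<j$. So $\lambda<1$ and $j=2$.
In both cases $F=jT/2$. Using~\eqref{yF}, we find
\[
e-u=\frac{2(T-1)e}{T^2},\qquad \rho=\frac{j(T-2)e}{T^2},\qquad
l=\frac{je}{T}.
\]
The second equation in~\eqref{il} now reads
\[
T^4=je^2(-T^3+6T^2-6T+4).
\]
For $T\ge5$ the right side is negative. For $T=2,3,4$ it is at least
$8e^2\ge32T^2>T^4$. Hence $b\ne2$.

So $b\ge3$. This implies $\xi<0.382$, and $T\ge F\ge3$ because
$1\le i<\xi F$. Define
\[
\Phi(X,Y)=(X-i)(X+2i)-(T-2)(X^2-Yi),\qquad
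K=\frac{T\,\Phi(F,y)}{F^2}.
\]
By~\eqref{b}, $\Phi(F,y)\equiv-2i(i+y)\equiv0\pmod F$. As $F\mid T$,
the number $K$ is an integer. We finish by proving that $2<K<3$.

Put $\delta=1/(ue)$, $F_0=F-\delta$ and $y_0=y-\delta/\xi$. The second
equation in~\eqref{il} is equivalent to $\lambda(T-\xi^2)=\xi F_0$,
and $P=\rho+uy$ is equivalent to $\xi y=F-\lambda(1-\xi)$. Hence
\[
\frac{i}{F_0}=\frac{\xi(T-1)}{T-\xi^2},\qquad
\frac{y_0}{F_0}=\frac{T-\xi}{\xi(T-\xi^2)}.
\]
Therefore
\begin{align*}
\frac{(F_0-i)(F_0+2i)}{F_0^2}
&=\frac{(1-\xi)(T+\xi)\bigl(T(1+2\xi)-2\xi-\xi^2\bigr)}{(T-\xi^2)^2},\\
\frac{F_0^2-y_0i}{F_0^2}
&=\frac{(1-\xi)\bigl(T(1+2\xi)-\xi-\xi^2-\xi^3\bigr)}{(T-\xi^2)^2}.
\end{align*}
With $\gamma=2-2\xi-\xi^2-\xi^3$, this gives
\[
K_0:=\frac{T\,\Phi(F_0,y_0)}{F_0^2}
=2+\frac{\xi(T-1)(T\gamma+2\xi^3)}{(T-\xi^2)^2}.
\]
Since $\xi<0.382$, we have $\gamma>1$. Also
$T\gamma+2\xi^3<2(T-\xi^2)$. Writing $\eta=\xi(T-1)/T$, we obtain
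\[
2+\eta<K_0<2+2\xi<3.
\]
Expanding $\Phi(F,y)-\Phi(F_0,y_0)$ gives
\[
K-K_0=-\frac{K_0\delta(F+F_0)}{F^2}
+\frac{w\delta}{F}\Bigl(i+\frac{(T-2)i}{\xi}-(T-3)(F+F_0)\Bigr).
\]
From $0<i<\xi F$, $0<F_0<F$ and $T\ge F\ge3$ it follows that
\[
-2w\delta(T-1)<K-K_0<w\delta(T-1).
\]
By~\eqref{Tu}, $\delta=\xi/u^2\le\xi/T^2$, so
$w\delta(T-1)\le\eta/F\le\eta/3$. Hence $2<K<2+7\xi/3<3$, a
contradiction.
\end{proof}

\section{Singer groups of prime power order}\label{sec4}

We now prove Theorem~\ref{thm1}. Let $v$ be a power of $p$. Then so
are $\Delta$ and $\Delta^*$.

If $\G$ is not of rigid type, $k$ is also a power of $p$.
By~\eqref{big}, $d=\Delta/k$ and $e=\Delta^*/k$ are powers of $p$
greater than $1$. Put $q=de$. From~\eqref{dual} we get
$d\alpha^*+\alpha=e\alpha+\alpha^*=k-1$, and so
\[
\alpha(q-1)=(d-1)(k-1).
\]
Write $k=q^mk_0$ with $1\le k_0<q$. Then $q-1$ divides $(d-1)(k_0-1)$.
If $dk_0>q$, then $z=dk_0/q$ is an integer less than $d$, and $q-1$
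divides $d+k_0-z-1$. This is impossible, because $d,k_0\le q/2$. Hence
$dk_0\le q$, so $(d-1)(k_0-1)<q-1$ and $k_0=1$. This gives the stated
values of $s$ and $\alpha$, and $t=\Delta-k+\alpha$.

Let $\G$ be of rigid type. By~\eqref{big}, Lemma~\ref{system} applies.
By Lemma~\ref{dioph}, $\G$ is a $pg(5,5,2)$, a $pg(11,23,3)$ or a
$pg(39,39,15)$. In the first case it is the geometry of van Lint and
Schrijver, by the theorem of De Winter~\cite{DW06} quoted in the
introduction. It remains to exclude the other two cases.

\begin{lemma}
There is no $pg(39,39,15)$ of rigid type.
\end{lemma}

\begin{proof}
We use a counting argument known from planar relative difference
sets~\cite{BJS02,MG76}. Here $x=1$, $\alpha$ is odd and $\Delta$ is
even. For a line $L$, \eqref{LD} and~\eqref{rigid} give
\[
L^{(2)}L^{(-1)}\equiv L^2L^{(-1)}=\alpha G+\Delta L\equiv G\pmod 2.
\]
The left side has at most $40^2$ nonzero coefficients, whereas
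$|G|=4096$.
\end{proof}

\begin{lemma}
There is no $pg(11,23,3)$ of rigid type.
\end{lemma}

\begin{proof}
Here $|G|=2^{10}$, $x=2$ and $\Delta=32$. By~\eqref{rigid},
\begin{equation}\label{32}
|\chi(L_1)|^2+|\chi(L_2)|^2\in\{0,32\}\quad\mbox{for }\chi\ne1.
\end{equation}
If a sum of four integer squares is divisible by $8$, all four are
even. Applying this twice, and noting that $k=12$, we get
\begin{equation}\label{div4}
\chi(L)\in4\Z[\ii]\quad\mbox{whenever $\chi^4=1$ and $L$ is a line.}
\end{equation}
Fix a line $L$, and let $2^j$ be the exponent of $G$. As $D$ contains
no involution, $j\ge2$ and the squares of the points of $L$ are
distinct.

Suppose that $j=2$. On any subset of $L$ with at least two points,
some $\chi^2$ takes both values $\pm1$, and we can pass to the smaller
fibre. After at most three such steps one point is left. Translating
$L$, we may assume that this point is $1$. So there are characters
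$\chi_1,\chi_2,\chi_3$ such that $1$ is the only point of $L$ on which
all three are real. The product
\[
(\chi_1(g)-\ii)(\chi_2(g)-\ii)(\chi_3(g)-\ii)
\]
is divisible by $(1+\ii)^4=-4$ for $g\in L\setminus\{1\}$, but not for
$g=1$. By~\eqref{div4}, its sum over $L$ is divisible by $4$, a
contradiction.

Suppose that $j\ge3$. Put $\pi(g)=g^{2^{j-1}}$ and $B=\pi(G)$. The
group $B$ is elementary abelian of order at most $8$, and
$D\cap B=\emptyset$. For $b\in B$, let $f(b)$ be the number of
$g\in L$ with $\pi(g)=b$.

Let $\varphi$ be a nonprincipal character of $B$. The sum of $\chi(D)$
over all extensions $\chi$ of $\varphi$ to $G$ is zero, so some
extension $\chi$ lies in~$Z$. By~\eqref{vanish}, $\chi$ takes each
value $\zeta$ on $L$ as often as $-\zeta$. Hence the character
$\psi=\chi^{2^{j-2}}$ takes each of the values $1,\ii,-1,-\ii$ an even
number of times on $L$. By~\eqref{div4}, the multiplicities of $1$ and
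$-1$ are congruent modulo $4$, so their sum is divisible by $4$. Thus
$\psi^2(L)\equiv4\pmod 8$. Since $\psi^2=\varphi\circ\pi$, it follows
from~\eqref{32} that
\[
\sum_{b\in B}f(b)\varphi(b)=\pm4.
\]
So $f$ has sum $4$ or $8$ on each coset of each subgroup of index $2$
in~$B$. By Parseval's identity, $\sum f(b)^2=16+128/|B|$.

The set $C=\{g\pi(g)\mid g\in L\}$ is the image of $L$ under a
multiplier, so it is a clique of the point graph. It meets the line
$Lb$ in at least $f(b)$ points. Choose $g\in L$ with $\pi(g)\ne b$.
The point $g\pi(g)\in C$ is not on $Lb$, because it differs from
$gb\in Lb$ by an involution. It is collinear with all points of
$C\cap Lb$, so $f(b)\le\alpha=3$.

Hence $\sum f(b)^2\le36$, which forces $|B|=8$ and
$\sum f(b)(3-f(b))=4$. Exactly two values of $f$ are therefore not
divisible by $3$, and they are $1$ and $2$ because $\sum f(b)=12$. The
two corresponding elements of $B$ lie in a common coset of a subgroup
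of index $2$. The sum of $f$ on this coset is divisible by $3$, so it
is neither $4$ nor $8$.
\end{proof}

This completes the proof of Theorem~\ref{thm1}.

\section{Singer groups of other orders}\label{sec3b}

In this section $\G$ is of rigid type and $v$ is not a prime power.
The point graph and its complement are connected. By a theorem of
Ma~\cite{SM84}, every prime divisor of $v$ therefore divides both
$\Delta$ and~$\Delta^*$.

Let $G=A\times B$, where $A$ and $B$ have coprime orders. Write
$\Delta_A=\gcd(\Delta,|A|)$ and $\Delta_A^*=\gcd(\Delta^*,|A|)$, so
that $\Delta_A\Delta_A^*=|A|$, and similarly for $B$. For a character
$\psi$ of $B$, let $Z_\psi$ be the set of characters $\chi$ of $A$
with $\chi\psi\in Z$. Averaging $\chi\psi(D)$ over all $\chi$ gives
\begin{equation}\label{sub}
\begin{aligned}
\psi(D\cap B)&=r-\Delta_B\,|Z_\psi|/\Delta_A^*\qquad(\psi\ne1),\\
|D\cap B|&=r+\Delta_B\,(r^*-|Z_1|)/\Delta_A^*.
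\end{aligned}
\end{equation}
The left sides are algebraic integers and
$\gcd(\Delta_B,\Delta_A^*)=1$. So all character values of $D\cap B$
are integers congruent to $r$ modulo $\Delta_B$.

Write $|D\cap B|=r_0+\Delta_Bh$ with $0\le r_0<\Delta_B$, so that
$r_0$ is the residue of $r$. Every character value $\theta$ of
$D\cap B$ satisfies $(\theta-r_0)(\theta-r_0+\Delta_B)\ge0$. The sum
of these products over all characters of $B$ is
$|B|\bigl(|D\cap B|-r_0(\Delta_B-r_0)\bigr)$, and the principal
character contributes $\Delta_B^2h(h+1)$. Hence
\begin{equation}\label{var}
\frac{r_0(\Delta_B-r_0-1)}{\Delta_B}\le
\frac{h(\Delta_B^*-h-1)}{\Delta_B^*}.
\end{equation}
For $B=G$ we have $r_0=r$, $h=r^*$, and equality holds. A related
variance count is used in~\cite{DKNW21}.

We also need Ma's theorem on sub-partial difference
sets~\cite[Theorem~7.1]{SM94}, in the following form: \emph{if $|A|$
is odd, then the nonprincipal character values of $D\cap B$ lie in
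$\{r_0,\,r_0-\Delta_B\}$.}

\begin{lemma}\label{local}
Let $B$ be a nontrivial Sylow subgroup of $G$. If $\Delta_B^*$ divides
$k$, then $\Delta_B$ divides $r$.
\end{lemma}

\begin{proof}
By~\eqref{rigid}, $\Delta_B^*$ divides $n=\Delta-r$. This proves the
claim if $\Delta_B\le\Delta_B^*$. Otherwise $\Delta_B\ge2\Delta_B^*$
and $\Delta_B^*\mid r_0$. If $r_0\ne0$, then
$\Delta_B^*\le r_0\le\Delta_B-\Delta_B^*$, and the left side
of~\eqref{var} is at least $(\Delta_B^*-1)/2$. The right side is at
most $(\Delta_B^*-1)^2/(4\Delta_B^*)$. Since $\Delta_B^*>1$, this is a
contradiction.
\end{proof}

\begin{lemma}\label{index}
A nontrivial Sylow subgroup of odd order has index at most $k$ in~$G$.
\end{lemma}

\begin{proof}
Let $A$ be the Sylow $p$-subgroup, with $p$ odd, and let $B\ne1$ be
its complement. We first show that $Z_\psi\ne\emptyset$ for every
nonprincipal character $\psi$ of $B$.

Suppose not. By~\eqref{sub}, $r$ is a nonprincipal character value of
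$D\cap B$. By Ma's theorem, $0<r=r_0<\Delta_B$, and
$|Z_\psi|\in\{0,\Delta_A^*\}$ for all $\psi\ne1$. For
$g\in A\setminus\{1\}$ put $D_g=\{b\in B\mid gb\in D\}$. Fourier
inversion on $A$ gives
\[
\psi(D_g)=-\frac{\Delta_B}{\Delta_A^*}
\sum_{\chi\in Z_\psi}\overline{\chi(g)}\qquad(\psi\ne1).
\]
The set $D_g$ is invariant under the multipliers that fix $A$
elementwise, so $\psi(D_g)\in\Z$. Hence the sum on the right is an
integer divisible by $\Delta_A^*$. It has at most $\Delta_A^*$ terms,
all roots of unity of odd order. Thus $\psi(D_g)\in\{0,-\Delta_B\}$.

The character values of $D\cap B$ add up to zero, so
$|Z_\psi|=\Delta_A^*$ for some $\psi\ne1$. As $\Delta_A^*<|A|$, we can
choose $g\ne1$ with $\psi(D_g)=-\Delta_B$. All character values of
$H=B\setminus D_g$ are then nonnegative, and $\psi(H)=\Delta_B$. By
Fourier inversion, $H$ is the common kernel of the characters with
positive sum over $H$. So $H$ is a subgroup of order $\Delta_B$ and
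index $\Delta_B^*$ in~$B$.

For every $\psi\ne1$ that is trivial on $H$, the set $Z_\psi$ has odd
size $\Delta_A^*$. It is closed under inversion, because some
multiplier inverts $A$ and fixes $B$. So it contains the principal
character, i.e.\ $\psi\in Z$. By~\eqref{vanish}, a line meets all
cosets of $AH$ in the same number of points. Hence $\Delta_B^*\mid k$.
Applying Lemma~\ref{local} to the Sylow subgroups of $B$, we get
$\Delta_B\mid r$. This contradicts $0<r<\Delta_B$.

Now let $L$ be a line and $\psi\ne1$, and choose $\chi\in Z_\psi$.
Raising $\chi\psi(L)=0$ to the power $|A|$ shows that $\psi^{|A|}(L)$
is divisible by $p$ as an algebraic integer. So $\psi(L)$ is divisible
by $p$ for all nonprincipal characters $\psi$ of $B$. By Fourier
inversion,
\[
|B|\cdot|L\cap Ab|\equiv k\pmod p\quad\mbox{for all }b\in B.
\]
If $p\nmid k$, then $L$ meets every coset of $A$, and $|B|\le k$. If
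$p\mid k$, then every line through $1$ has at least $p\ge3$ points in
$A$. Using $r<k\le n$, we get
\[
2n|B|\le|B|\cdot|D\cap A|=\sum_\psi\psi(D)<nk+n|B|,
\]
where $\psi$ runs over the characters of $B$. Hence $|B|<k$.
\end{proof}

By~\eqref{big}, $v>k^2$. So a nontrivial Sylow subgroup of odd order
has order greater than $k$ and index at most $k$, and there can only
be one such subgroup. Thus $G=N\times M$, where $N\ne1$ is a $2$-group
of order at most $k$ and $M\ne1$ is a $p$-group for an odd prime~$p$.

\begin{lemma}\label{even}
The number $k$ is even.
\end{lemma}

\begin{proof}
Suppose that $k$ is odd. By~\eqref{dual}, $\Delta_N$ divides $r$, and
therefore also $n=xk$ and $x$. Hence $\Delta_M>n/\Delta_N\ge k>r$. By
Lemma~\ref{local}, $\Delta_M^*$ does not divide $k$. So
Lemma~\ref{system} applies to $p$, and we use its notation. Note that
$\Delta_N\mid w$ and $n=duy$. Put $E=\Delta_N^*\ge2$.

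A vanishing sum of roots of unity of $2$-power order has an even
number of terms. By~\eqref{vanish}, $Z$ contains no character of $N$.
Thus for $A=N$ and $B=M$ we have $r_0=r$ and $h=r^*/E$. We
apply~\eqref{var} first to $M$, and then with equality to $G$:
\[
\frac{r(\Delta_M-r-1)}{\Delta_M}
\le\frac{r^*(\Delta^*-r^*-E)}{E\Delta^*}
<\frac{r^*(\Delta^*-r^*-1)}{E\Delta^*}
=\frac{r(n-1)}{E\Delta}.
\]
Hence $E\bigl(\Delta-\Delta_N(r+1)\bigr)<duy$. Dividing by $d$ and
using $\Delta_N\le w\le d$, we get $E(P-w\rho-1)<uy$. With
$m=u-w\rho$, which is positive by~\eqref{cons}, this reads
\[
E\bigl(u(y-1)+\rho+m-1\bigr)<uy.
\]
It follows that $y=1$ and $E(\rho+m-1)\le u-1$. Furthermore,
\[
ua=Pm-1<(\rho+u)m<u(\rho+m),
\]
so $a\le\rho+m-1$ and $Ea\le u-1$. By~\eqref{cons},
\[
\frac eE=\frac{u^2-1}{Ea}\ge u+1>\frac P2.
\]
Both $e/E$ and $P$ are powers of $p$, so $P$ divides $e$, and hence
$u^2-1$. Since $p$ is odd and $1<u<P$, we get $u=P-1$. Then $k=Pu$ is
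even, a contradiction.
\end{proof}

By Lemma~\ref{even}, $n=xk$ and $r=\Delta-n$ are even, so
$\alpha=k-1-r$ is odd. Now~\eqref{LD} gives $LD\equiv G\pmod2$. As
$|M|$ is odd, the image of $D$ in $\Z[G/M]$ is not zero modulo $2$.
Hence $|D\cap gM|$ is odd for some $g\in N$. The multiplier that fixes
$N$ and inverts $M$ permutes $D\cap gM$, and its only fixed point in
$gM$ is $g$. So $g\in D$. Since $D$ contains neither the identity nor
an involution, the order of $g$ is divisible by~$4$. Together with
Theorem~\ref{thm1}, this proves Theorem~\ref{thm2}.

\end{document}
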